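\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\risk}{\mathcal R}
\newcommand{\mm}{\mathcal E^*_n}
\renewcommand{\H}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\di}{\mathrm d}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\df}{\mathsf{df}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
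\newtheorem{remark}{Remark}

\title{The minimax excess risk of misspecified logistic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax expected excess risk of misspecified logistic regression up to universal constants, for every sample size $n$, dimension $d$, bound $R$ on the covariates and bound $B$ on the comparison parameter, including $B=\infty$. For $d\geq3$ and $BR\geq n^{-1/2}$, it is of order
\[
\min\Big\{1,\ \frac{BR}{\sqrt n},\ \frac dn\log\Big(e+\frac{\min\{B^2R^2,n\}}{d}\Big)\Big\}.
\]
This improves the $(d+B^2R^2)/n$ guarantee of the Sample Minmax Predictor of Mourtada and Ga\"iffas, and removes the $\log n$ term from the guarantees of Bayesian mixtures. The main upper bound is attained by a mixture whose prior is a tempered posterior. This estimator can be implemented in time polynomial in $n$, $d$ and $BR$, and its analysis covers every model with a convex Lipschitz negative log-likelihood. The two lowest dimensions behave differently. The rate is $1/n$ for $d=1$, even when $B=\infty$, and it is $(\log\log n)/n$ for $d=2$ when $BR$ is a positive power of $n$.
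\end{abstract}

\section{Introduction}

Let $Z_i=(X_i,Y_i)$, $1\leq i\leq n$, be independent copies of a pair $Z=(X,Y)$ with unknown law $P$. We wish to build from them a conditional density $\wh g_n$ with small logarithmic risk, where
\[
\risk(g)=\E[-\log g(Y|X)].
\]
In logistic regression, $X\in\R^d$ and $Y\in\{-1,1\}$, and the estimator is compared with the functions $f_\theta(y|x)=\sigma(y\ip\theta x)$, where $\sigma(u)=1/(1+e^{-u})$. Nothing is assumed about the law of $Y$ given $X$, and $\wh g_n$ may be \emph{improper}, that is, lie outside the model. The best possible guarantee is the minimax excess risk
\begin{equation}\label{eq:minimax}
\mm(d,b)=\inf_{\wh g_n}\ \sup_{P:\ \|X\|\leq R}\Big\{\E[\risk(\wh g_n)]-\inf_{\|\theta\|\leq B}\risk(f_\theta)\Big\},\qquad b=BR .
\end{equation}
By rescaling, it depends on $B$ and $R$ only through $b$. For $b=\infty$, both constraints are dropped. Proper estimators cannot reach a $1/n$ rate without a factor exponential in $b$~\cite{hazan}. Two families of improper ones avoid this factor.

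\paragraph{The Sample Minmax Predictor.}
Mourtada and Ga\"iffas~\cite{mg} proved that a Ridge-regularized version of their Sample Minmax Predictor (SMP) has excess risk at most $(ed+b^2)/n$. This is of order $d/n$ when $b\lesssim\sqrt d$, but grows quadratically in $b$ afterwards. For the Gaussian linear model they obtained a logarithmic dependence on $b$, with no $\log n$. Their logistic analysis does not give this, because it needs a penalty $\lambda\geq2R^2/(n+1)$.

\paragraph{Sequential methods.}
Averaging Bayesian predictive distributions over time gives an excess risk of order $d\log(bn)/n$~\cite{kakade,foster}. Qian, Rakhlin and Zhivotovskiy~\cite{qrz} obtained $d\log(n)/n$ with no constraint on $\theta$ or $X$. These bounds come from the cumulative regret, and they contain a $\log n$ term even when $b$ is fixed.

To our knowledge, the best available fast rate was therefore $\min\{d+b^2,\,d\log n\}/n$, up to the argument of the logarithm. It was not known whether any logarithm is needed in~\eqref{eq:minimax}.

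\subsection{Our contributions}

\paragraph{A bound for log-concave likelihoods.}
We show that tempering the likelihood of the first two thirds of the sample removes the $\log n$ term from the risk of Bayesian mixtures (Theorem~\ref{thm:general}). For any model whose negative log-likelihood is convex and $R$-Lipschitz in $\theta\in\R^d$, the excess risk over the ball of radius $B$ is at most
\[
\frac{4d}{n}\log\Big(10+\frac{4BR}{\sqrt d}\Big).
\]
For logistic regression we also extend the dimension-free bound of~\cite{mg} to every $\lambda>0$.

\paragraph{The minimax rate.}
We find the order of $\mm(d,b)$ for all $n$, $d$ and $b$ (Theorem~\ref{thm:minimax}). In particular, the logarithm above is necessary for $d\geq3$, and the unconstrained rate for $2\leq d\leq n$ is $d\log(e+n/d)/n$. Smaller rates are possible in dimensions one and two, and we attain them with a second estimator.

\subsection{Related work}

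\paragraph{Localized priors.}
Our first estimator is a progressive mixture~\cite{catoni04,yang} with a data-dependent prior. Tempered posteriors appear in fractional Bayes factors~\cite{ohagan}. Catoni~\cite{catoni07} used Gibbs priors at a higher temperature to remove logarithmic factors, and this localization was applied to aggregation in~\cite{mvz}. The new ingredient here is a comparison inequality on three observations (Lemma~\ref{lem:three}), which needs neither a bounded loss nor a correct model. Whether $\log n$ can be removed under misspecification was asked in~\cite{gk}.

\paragraph{Logistic regression.}
Faster sequential algorithms are given in~\cite{jezequel,digennaro}, and high-probability bounds with a $\log n$ factor in~\cite{hoeven}. Sharp results on the regret can be found in~\cite{shamir,drmota} and the references therein. For uniformly distributed covariates, \cite{drmota} also find different behaviors for $d=1$, $d=2$ and $d\geq3$. Lower bounds on the regret do not transfer to~\eqref{eq:minimax}, as our upper bounds show.

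\paragraph{Tools used in low dimension.}
Our second estimator combines several existing ideas: midpoints of predictors~\cite{audibert,hoeven}, bounded antisymmetric tests as in $\rho$-estimation~\cite{bbs}, maximal lotteries~\cite{fishburn}, and normalized maximum likelihood~\cite{shtarkov}. Its analysis uses offset Rademacher processes~\cite{lrs} and local envelopes~\cite{gine}. The covering step in Lemma~\ref{lem:envelope} is close in spirit to the ratio covers of~\cite{compton}.

\subsection{Outline and notation}

Section~\ref{sec:general} contains the general bounds and Section~\ref{sec:logistic} the results on logistic regression. Section~\ref{sec:conclusion} lists open questions, and all proofs are in Section~\ref{sec:proofs}.

The letters $c,C$ denote positive universal constants that may change from line to line, and $\asymp$ means equality up to such constants. Norms are Euclidean. We write $\mu(F)=\int F\,\di\mu$ and $\pi_u=\mathcal N(0,u^{-1}I_d)$, and $\kl$ is the Kullback--Leibler divergence between Bernoulli laws. For a positive semi-definite matrix $A$, let $\df_\lambda(A)=\tr[(A+\lambda I_d)^{-1}A]$. Finally, $\Sigma=\E[XX^\top]$.

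\section{General excess risk bounds}\label{sec:general}

\subsection{The tempered mixture}

Let $(f_\theta)_{\theta\in\R^d}$ be any family of conditional densities, and let $\ell(\theta,z)=-\log f_\theta(y|x)$.

\begin{assumption}\label{ass}
Almost surely, $\theta\mapsto\ell(\theta,Z)$ is convex and $R$-Lipschitz. Moreover, $\ell(0,Z)$ is integrable.
\end{assumption}

This holds for logistic regression with $\|X\|\leq R$. It also holds for multiclass logistic regression, with the Frobenius norm and Lipschitz constant $\sqrt2R$. For $n\geq2$ and $\lambda>0$, put
\[
k=\Big\lfloor\frac{n+1}3\Big\rfloor\geq\frac n4,\qquad \kappa=\lambda k,\qquad \beta=\min\Big\{\frac1{10},\frac{\sqrt\kappa}{4R}\Big\}.
\]
Define probability measures $\wh\rho_0,\dots,\wh\rho_{k-1}$ and the \emph{tempered mixture} $\wh f_\lambda$ by
\begin{equation}\label{eq:estimator}
\wh\rho_j(\di\theta)\propto\prod_{i=1}^{2k}f_\theta(Y_i|X_i)^\beta\prod_{i=2k+1}^{2k+j}f_\theta(Y_i|X_i)\ \pi_\kappa(\di\theta),
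\qquad
\wh f_\lambda=\frac1k\sum_{j=0}^{k-1}\int f_\theta\,\wh\rho_j(\di\theta).
\end{equation}

\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass}, for all $n\geq2$ and $\lambda>0$,
\begin{equation}\label{eq:general}
\E[\risk(\wh f_\lambda)]-\inf_{\theta\in\R^d}\Big\{\risk(f_\theta)+\frac\lambda2\|\theta\|^2\Big\}\leq\frac dk\log\Big(6+\frac{2R}{\sqrt{\lambda k}}\Big).
\end{equation}
For logistic regression with $\|X\|\leq R$, the factor $d$ can be replaced by $\df_{3\lambda}(\Sigma)$.
\end{theorem}

When $\lambda\geq2R^2/(n+1)$, the logarithm is bounded, and we recover the dimension-free bound of~\cite{mg} up to a constant factor. The gain is that smaller penalties are now allowed.

\begin{corollary}\label{cor}
Under Assumption~\ref{ass}, for $n\geq2$, the choice $\lambda=d/(kB^2)$ gives
\begin{equation}\label{eq:cor}
\E[\risk(\wh f_\lambda)]-\inf_{\|\theta\|\leq B}\risk(f_\theta)\leq\frac{4d}n\log\Big(10+\frac{4BR}{\sqrt d}\Big).
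\end{equation}
For logistic regression with $\|X\|\leq R$ and $BR\leq\sqrt n$, the choice $\lambda=R/(B\sqrt k)$ bounds the left-hand side by $CBR/\sqrt n$.
\end{corollary}

\paragraph{Why tempering helps.}
The cumulative loss on the last third of the sample is the logarithm of a ratio of two partition functions. Multiplying all likelihood exponents in the denominator by $\alpha\approx2\beta$ costs about $d\log(1/\alpha)$, by convexity. After this step the two partition functions have the same total exponent, but it is spread over about $2k$ observations in the numerator and about $k$ in the denominator. Lemma~\ref{lem:three} shows that concentrating the exponent in this way increases the expected log-partition function. The expected log-ratio that remains is thus nonpositive, whatever $P$ is.

\begin{remark}[Computation]
For logistic regression, the potential of each $\wh\rho_j$ has Hessian between $\kappa I_d$ and $(\kappa+nR^2/4)I_d$. In the setting of~\eqref{eq:cor}, one can therefore sample from $k^{-1}\sum_j\wh\rho_j$, within total variation $n^{-2}$, in time polynomial in $n,d,BR$~\cite{dalalyan}. Let $\bar f$ be the average of $f_\theta$ over $n^4$ independent such draws, so that $\E|\bar f-\wh f_\lambda|\leq2n^{-2}$ pointwise. The logarithm is $2n$-Lipschitz on $[1/(2n),1]$. Hence the expected risk of $(1-1/n)\bar f+1/(2n)$ exceeds that of $\wh f_\lambda$ by at most $6/n$.
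\end{remark}

\subsection{From joint distributions to estimators}

Our other upper bounds use the following form of the transductive online-to-batch conversion of~\cite{qrz}.

\begin{lemma}\label{lem:batch}
Let $q(\cdot|x_1^N)$ be a positive probability mass function on $\{-1,1\}^N$, measurable in $x_1^N$. There is an estimator $\wh f$, depending only on $q$ and $Z_1,\dots,Z_{N-1}$, such that for every $P$,
\[
N\,\E[\risk(\wh f)]\leq\E[-\log q(Y_1^N|X_1^N)].
\]
\end{lemma}

\section{Logistic regression}\label{sec:logistic}

\subsection{The minimax rate}

\begin{theorem}\label{thm:minimax}
Let $n,d\geq1$. For $n^{-1/2}\leq b\leq\infty$,
\[
\mm(d,b)\asymp\min\Big\{1,\ \frac b{\sqrt n},\ \frac dn\log(e+\Gamma)\Big\},
\qquad\text{where}\quad
\Gamma=\begin{cases}0&\text{if }d=1,\\ \min\{n,\,b,\,\log(nb)\}&\text{if }d=2,\\ \min\{n,\,b^2\}/d&\text{if }d\geq3.\end{cases}
\]
For $0<b\leq n^{-1/2}$, one has $\mm(d,b)\asymp b^{4/3}n^{-1/3}$.
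\end{theorem}

For example, let $b=d\geq3$ and $n\geq d^2$. The minimax rate is then $d\log(d)/n$, whereas the earlier bounds were $d^2/n$ and $d\log(n)/n$. By Corollary~\ref{cor}, the tempered mixture is minimax optimal whenever $d\geq3$ and $n^{-1/2}\leq b\leq\sqrt n$.

For $b\geq n^{-1/2}$, our lower bounds use only distributions from the model. In this whole range, misspecification therefore costs at most a constant factor. The theorem follows from Corollary~\ref{cor} and the four propositions below.

\subsection{Upper bounds}

The first bound is a small refinement of the $d\log(n)/n$ bound of~\cite{qrz}. It is in line with the regret estimates surveyed in~\cite{drmota}.

\begin{proposition}\label{prop:unbounded}
For all $n,d\geq1$,
\[
\mm(d,\infty)\leq\frac1{n+1}\log\sum_{j=0}^d\binom{n+1}j\leq\frac d{n+1}\log\Big(e\max\Big\{1,\frac{n+1}d\Big\}\Big).
\]
\end{proposition}

\begin{proposition}\label{prop:low}
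One has $\mm(1,\infty)\leq C/n$, and $\mm(2,b)\leq C\log(e+\log(nb))/n$ for $1\leq b<\infty$.
\end{proposition}

The estimator behind Proposition~\ref{prop:low} has two stages. It first solves a zero-sum game on one half of the sample, which produces a random center $g$. On the other half it competes with the midpoints $(f+g)/2$. Midpoints far from $g$ benefit from the curvature of the loss, so they can be given little weight, and only a local complexity remains.

\subsection{Lower bounds and small radii}

\begin{proposition}\label{prop:lower}
Let $b\geq n^{-1/2}$. The following bounds hold even if the supremum in~\eqref{eq:minimax} is restricted to laws for which $Y$ given $X$ follows some $f_\theta$ with $\|\theta\|\leq B$.
\begin{enumerate}
\item[(i)] $\mm(d,b)\geq c\min\{1,\,b/\sqrt n,\,d/n\}$.
\item[(ii)] If $d\geq2$ and $\Gamma\geq C$, then $\mm(d,b)\geq c\,d\log(\Gamma)/n$.
\end{enumerate}
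\end{proposition}

The logarithm in (ii) has a simple origin. Take $M$ points in convex position, of which an unknown one is far more likely than the others to carry the label $1$. With constant probability no such label is observed, and the estimator must then spread its prediction over $M$ candidates. The value of $\Gamma$ reflects how large $M$ can be for given $n$, $d$ and $b$.

\begin{proposition}\label{prop:small}
If $0<b\leq n^{-1/2}$, then $\frac1{40}b^{4/3}n^{-1/3}\leq\mm(d,b)\leq\frac13b^{4/3}n^{-1/3}$.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:minimax} gives the order of the expected excess risk in every regime. It leaves three questions open.
\begin{itemize}
\item Our bounds hold in expectation. We do not determine the optimal dependence on a confidence level.
\item We do not know whether the rate of Proposition~\ref{prop:unbounded} can be attained in time polynomial in $n$ and $d$. We make no computational claim for Proposition~\ref{prop:low} either.
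\item The tempered mixture relies on sampling, while SMP only needs two convex minimizations per prediction. It would be useful to reach~\eqref{eq:cor} by optimization alone.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the general bounds (Section~\ref{sec:general})}

Fix $\theta^\circ\in\R^d$, and let $Z_1,Z_2,\dots$ be i.i.d.\ with law $P$. Put
\[
\ell_i(\theta)=\ell(\theta,Z_i)-\ell(\theta^\circ,Z_i),\qquad \alpha=\frac{2\beta}{1+2\beta}\leq\frac16 .
\]
Since $|\ell_i(\theta)|\leq R\|\theta-\theta^\circ\|$, all the integrals and expectations below are finite.

A probability measure $\mu\propto e^{-V}\di\theta$ is \emph{$\kappa$-strongly log-concave} if $V-\kappa\|\cdot\|^2/2$ is convex. Such a measure satisfies the Poincar\'e inequality $\mathrm{Var}_\mu(F)\leq\kappa^{-1}\mu(\|\nabla F\|^2)$ for locally Lipschitz $F$~\cite{bl}.

\begin{lemma}[Three observations]\label{lem:three}
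For every deterministic $\kappa$-strongly log-concave measure $\nu$,
\[
\E\log\nu\big(e^{-\alpha\ell_1-\alpha\beta(\ell_2+\ell_3)}\big)\geq\E\log\nu\big(e^{-\beta(\ell_1+\ell_2)}\big).
\]
\end{lemma}

\begin{proof}
Define the probability measures $\nu_i\propto e^{-2\beta\ell_i}\nu$ and $\mu\propto e^{-\beta(\ell_1+\ell_2)}\nu$. Since $\alpha+2\alpha\beta=2\beta$,
\[
\alpha\ell_1+\alpha\beta(\ell_2+\ell_3)=2\beta\ell_1+\alpha\beta(\ell_2-\ell_1)+\alpha\beta(\ell_3-\ell_1).
\]
By Jensen's inequality under $\nu_1$, and then by exchangeability, the left-hand side of the lemma is at least
\begin{align*}
&\E\big[\log\nu(e^{-2\beta\ell_1})-2\alpha\beta\,\nu_1(\ell_2-\ell_1)\big]\\
&\qquad=\E\Big[\tfrac12\log\nu(e^{-2\beta\ell_1})+\tfrac12\log\nu(e^{-2\beta\ell_2})-\alpha\beta\,(\nu_1-\nu_2)(\ell_2-\ell_1)\Big].
\end{align*}
Let $U=\beta(\ell_2-\ell_1)-t$, where $t\in\R$ is chosen so that $\mu(e^U)=\mu(e^{-U})$. Call this common value $a$, so that $a=\mu(\cosh U)\geq1$. Then $\nu_1=e^U\mu/a$ and $\nu_2=e^{-U}\mu/a$, and the last bracket equals
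\[
\log\nu\big(e^{-\beta(\ell_1+\ell_2)}\big)+\log a-\frac{2\alpha}a\,\mu(U\sinh U).
\]
Let $s=\mu(\sinh^2U)$. Since $U\sinh U\leq\sinh^2U$ and $\alpha\leq1/6$, it suffices to show that $s/(3a)\leq\log a$.

The measure $\mu$ is $\kappa$-strongly log-concave, and $\|\nabla U\|^2\leq4\beta^2R^2\leq\kappa/4$. We apply the Poincar\'e inequality to $\sinh U$, which has mean zero, and to $\cosh U$. This gives
\[
s\leq\frac{1+s}4,\qquad 1+s-a^2\leq\frac s4 .
\]
The first inequality yields $a^2\leq1+s\leq4/3$, and the second yields $s\leq\frac43(a^2-1)$. Since $2(a+1)^2\leq9a$ for $a\in[1,2]$, we conclude that
\[
\frac s{3a}\leq\frac{4(a^2-1)}{9a}\leq\frac{2(a-1)}{a+1}\leq\log a .\qedhere
\]
\end{proof}

The next lemma is a differential form of the classical dilation argument for exponential weights (see, e.g.,~\cite{foster}). This form also captures the degrees of freedom.

\begin{lemma}[Change of temperature]\label{lem:temp}
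Let $L:\R^d\to\R$ be convex and Lipschitz, with $L(\theta^\circ)=0$. Then
\[
\log\pi_\kappa(e^{-\alpha L})-\log\pi_\kappa(e^{-L})\leq D\log\frac1\alpha+\frac\kappa2\|\theta^\circ\|^2
\]
with $D=d$. If $L$ is $C^2$ and $\nabla^2L\preceq A$ everywhere, this also holds with $D=\df_\kappa(A)$.
\end{lemma}

\begin{proof}
For $s,u>0$, let $\Phi(s,u)=-\log\pi_u(e^{-sL})$. Let $\rho\propto e^{-sL}\pi_u$ have mean $m$ and covariance $S$, and put $T=d-u\,\tr S$. Differentiating under the integral,
\[
\partial_s\Phi=\rho(L),\qquad\partial_u\Phi=\frac{\|m\|^2}2-\frac T{2u}.
\]
We first check that $T\leq D$ whenever $u\geq s\kappa$. This is clear for $D=d$. In the smooth case, let $V=sL+u\|\cdot\|^2/2$. Integration by parts gives $\rho(\nabla V(\theta-m)^\top)=I_d$ and $\rho(\nabla V\nabla V^\top)=\rho(\nabla^2V)$. The matrix Cauchy--Schwarz inequality then gives $S\succeq\rho(\nabla^2V)^{-1}\succeq(sA+uI_d)^{-1}$. Hence $T\leq\df_{u/s}(A)\leq D$.

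In both cases, integration by parts gives $\rho(\ip{s\nabla L+u\theta}{\theta-\theta^\circ})=d$. By convexity, $L(\theta)\leq\ip{\nabla L(\theta)}{\theta-\theta^\circ}$ almost everywhere. Therefore $s\rho(L)\leq T+u\ip m{\theta^\circ-m}$, and
\[
\frac{\di}{\di s}\Phi(s,s\kappa)\leq\frac T{2s}+\kappa\Big(\ip m{\theta^\circ}-\frac{\|m\|^2}2\Big)\leq\frac D{2s}+\frac\kappa2\|\theta^\circ\|^2 .
\]
We also have $-\partial_u\Phi(\alpha,u)\leq D/(2u)$ for $u\geq\alpha\kappa$. Integrating these two bounds,
\[
\Phi(1,\kappa)-\Phi(\alpha,\alpha\kappa)\leq\frac D2\log\frac1\alpha+\frac\kappa2\|\theta^\circ\|^2,
\qquad
\Phi(\alpha,\alpha\kappa)-\Phi(\alpha,\kappa)\leq\frac D2\log\frac1\alpha .
\]
Their sum is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $L_0=\beta\sum_{i\leq2k}\ell_i$ and $L=L_0+\sum_{2k<i\leq3k}\ell_i$. The risk is convex, and $Z_{2k+j+1}$ is independent of $\wh\rho_j$. Hence
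\[
k\big(\E[\risk(\wh f_\lambda)]-\risk(f_{\theta^\circ})\big)\leq-\sum_{j=0}^{k-1}\E\log\wh\rho_j\big(e^{-\ell_{2k+j+1}}\big)=\E\log\pi_\kappa(e^{-L_0})-\E\log\pi_\kappa(e^{-L}).
\]
The triple of losses with indices $(i,k+i,2k+i)$ has coefficients $(\beta,\beta,0)$ in $L_0$ and $(\alpha\beta,\alpha\beta,\alpha)$ in $\alpha L$. We change these coefficients for $i=1,\dots,k$ in turn. At each step we condition on the other triples. Together with $\pi_\kappa$, they define a $\kappa$-strongly log-concave measure $\nu$, to which Lemma~\ref{lem:three} applies. This proves that
\[
\E\log\pi_\kappa(e^{-L_0})\leq\E\log\pi_\kappa(e^{-\alpha L}).
\]
Lemma~\ref{lem:temp} now gives
\[
k\big(\E[\risk(\wh f_\lambda)]-\risk(f_{\theta^\circ})\big)\leq\E[D]\log\frac1\alpha+\frac\kappa2\|\theta^\circ\|^2 .
\]
Since $1/\alpha=1+1/(2\beta)\leq6+2R/\sqrt\kappa$ and $\theta^\circ$ is arbitrary, we obtain~\eqref{eq:general}.

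For logistic regression, $\sigma'\leq1/4$, so we may take
\[
A=\frac\beta4\sum_{i\leq2k}X_iX_i^\top+\frac14\sum_{2k<i\leq3k}X_iX_i^\top .
\]
Then $\E A\preceq k\Sigma/3$. The map $A\mapsto\df_\kappa(A)=d-\kappa\,\tr(A+\kappa I_d)^{-1}$ is concave and nondecreasing. It follows that $\E[D]\leq\df_\kappa(k\Sigma/3)=\df_{3\lambda}(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
With the first choice of $\lambda$, the excess risk is at most $\frac dk\big(\frac12+\log(6+2BR/\sqrt d)\big)$, which implies~\eqref{eq:cor}. With the second, we use $\df_{3\lambda}(\Sigma)\leq R^2/\lambda$. Then $R^2/(\lambda k)=\lambda B^2=BR/\sqrt k\leq2$, so the logarithm in~\eqref{eq:general} is bounded and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
Let $q_t(y_t|y_1^{t-1},x_1^N)$ be the successive conditional laws of $q$, and set
\[
\wh f_t(y|x)=q_t\big(y\,\big|\,Y_1^{t-1},(X_1,\dots,X_{t-1},x,X_t,\dots,X_{N-1})\big).
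\]
Since the observations are i.i.d., $\E[\risk(\wh f_t)]=\E[-\log q_t(Y_t|Y_1^{t-1},X_1^N)]$. Sum over $t$, take $\wh f=N^{-1}\sum_t\wh f_t$, and use the convexity of the risk.
\end{proof}

\subsection{Proofs of the upper bounds for logistic regression}

From now on we normalize $R=1$ when $b<\infty$.

\begin{proof}[Proof of Proposition~\ref{prop:unbounded}]
Let $N=n+1$, and let $q(y|x_1^N)=S^{-1}\sup_\theta\prod_if_\theta(y_i|x_i)$, where $S=S(x_1^N)$ is the normalizing constant. By Lemma~\ref{lem:batch}, it suffices to bound $\log S$.

Let $V_1,\dots,V_N$ be independent with distribution function $\sigma$. Then $\prod_if_\theta(y_i|x_i)$ is the probability that $y_i(\ip\theta{x_i}-V_i)>0$ for all $i$. Its supremum over $\theta$ is at most the probability that \emph{some} $\theta$ satisfies these inequalities. Summing over $y$, we see that $S$ is at most the expected number of cells in an arrangement of at most $N$ affine hyperplanes of $\R^d$. Hence $S\leq\sum_{j\leq d}\binom Nj$. The second inequality follows from $\binom Nj\leq\max\{1,N/d\}^d\,d^j/j!$ for $j\leq d$.
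\end{proof}

We turn to Proposition~\ref{prop:low}. Let $d\in\{1,2\}$ and $N=\lfloor(n+1)/2\rfloor$. Let $\H$ be the countable class of the functions
\[
\Big(1-\frac1{2N}\Big)f_\theta+\frac1{4N},\qquad\theta\in\mathbb Q^d,\ \|\theta\|\leq b,
\]
where $b=\infty$ if $d=1$. Smoothing increases the risk by at most $1/N$, and the risk of the smoothed function is continuous in $\theta$. It therefore suffices to compete with $\H$. For $f,g\in\H$ and $z=(x,y)$, let
\[
\phi_{f,g}(z)=\frac{f(y|x)-g(y|x)}{f(y|x)+g(y|x)}\in(-1,1),\qquad\chi_{f,g}(z)=\sqrt{f(y|x)}-\sqrt{g(y|x)}.
\]
Once points $z_1,\dots,z_m$ are fixed, we view these functions as vectors of $\R^m$. The \emph{envelope} of a bounded set $\mathcal A\subset\R^m$ is the vector $(\sup_{a\in\mathcal A}|a_i|)_{i\leq m}$.

\begin{lemma}[Local envelopes]\label{lem:envelope}
There is a number $K\geq2$, with $K=2$ if $d=1$ and $K\leq C\log(eN)\log(e+b)$ if $d=2$, for which the following holds. Let $\psi\in\{\phi,\chi\}$, $g\in\H$ and $r\geq K^{-1/2}$. Fix $m\leq2N$ points, with $\|x_i\|\leq1$ if $d=2$. Then the envelope of $\{\psi_{f,g}:f\in\H,\ \|\psi_{f,g}\|\leq r\}$ has norm at most $C\sqrt K\,r$.
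\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that every finite nonempty $\G\subset\H$ has a subset $\G'$ with at most $K$ elements such that, for all $y$ and all $x$ (with $\|x\|\leq1$ if $d=2$),
\begin{equation}\label{eq:coreset}
\max_{f\in\G}|f(y|x)-g(y|x)|\leq C\max_{f\in\G'}|f(y|x)-g(y|x)|+N^{-2}.
\end{equation}
Identify functions with their parameters, and let $\theta^\circ$ be the parameter of $g$. It suffices to prove~\eqref{eq:coreset} for the differences $|\sigma(\ip\theta x)-\sigma(\ip{\theta^\circ}x)|$. If $d=1$, keep the smallest and the largest element of $\G$. If $d=2$, put $\Lambda=2+2\log N$ and keep the following elements.
\begin{itemize}
\item At most two elements whose differences with $\theta^\circ$ form a basis of maximal volume of the span of $\G-\theta^\circ$. By Cramer's rule, every element of $\G-\theta^\circ$ has coordinates in $[-1,1]$ in this basis.
\item Among the elements with $|\theta_1|\leq1$, one minimizer and one maximizer of $\theta_2$.
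\item For each sign and each integer $j\geq0$, among the elements with $(1+1/\Lambda)^j<\pm\theta_1\leq(1+1/\Lambda)^{j+1}$, one minimizer and one maximizer of $\theta_2/|\theta_1|$.
\end{itemize}
This keeps at most $C\Lambda\log(e+b)$ elements.

Fix $\theta\in\G$ and $x$, and write $u=\ip\theta x$ and $u_0=\ip{\theta^\circ}x$. Replacing $x$ by $-x$ if necessary, assume that $u\geq u_0$. The first item provides $\theta'\in\G'$ such that $u'=\ip{\theta'}x$ satisfies $|u'-u_0|\geq(u-u_0)/2$. The other two provide $\theta''\in\G'$ such that $u''=\ip{\theta''}x$ satisfies
\[
u''\geq u-\max\{2,|u|/\Lambda\}.
\]
Indeed, choose $\theta''$ in the same group as $\theta$, according to the sign of $x_2$. In the central group, $u''-u\geq(\theta_1''-\theta_1)x_1\geq-2$. In the other groups, $u''/|\theta_1''|\geq u/|\theta_1|$, and the ratio $|\theta_1''|/|\theta_1|$ is within $1/\Lambda$ of $1$.

If $u<-\Lambda$, then $\sigma(u)-\sigma(u_0)\leq e^{-\Lambda}\leq N^{-2}$. Otherwise let $v=\min\{u,\Lambda\}$, so that $\sigma(u)-\sigma(v)\leq N^{-2}$ and $u''\geq v-2$. It remains to bound $\sigma(v)-\sigma(u_0)$ when $v>u_0$. We use the fact that $\log\sigma'$ is $1$-Lipschitz. If $v-u_0\geq3$, then $\sigma(v)-\sigma(v-2)\leq2e^3(\sigma(v-2)-\sigma(v-3))$, so
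\[
\sigma(v)-\sigma(u_0)\leq(1+2e^3)(\sigma(u'')-\sigma(u_0)).
\]
If $v-u_0<3$, then
\[
\sigma(v)-\sigma(u_0)\leq e^3\sigma'(u_0)(v-u_0)\leq2e^6|\sigma(u')-\sigma(u_0)|.
\]
This proves~\eqref{eq:coreset}.

\emph{Step 2.} For $s,t>0$ and $\Delta=|s-t|$, we have $s+t\asymp t+\Delta$. Hence
\[
|\psi_{f,g}(z)|\asymp\omega\big(|f(y|x)-g(y|x)|\big),\qquad\omega(\Delta)=\frac\Delta{(g(y|x)+\Delta)^\gamma},
\]
with $\gamma=1$ for $\phi$ and $\gamma=1/2$ for $\chi$. The function $\omega$ is increasing and subadditive, and $\omega(N^{-2})\leq4/N$ because $g\geq1/(4N)$. Thus~\eqref{eq:coreset} implies
\[
\max_{f\in\G}\psi_{f,g}(z)^2\leq C\sum_{f\in\G'}\psi_{f,g}(z)^2+\frac C{N^2}.
\]
Let $\G$ be a finite subset of $\{f:\|\psi_{f,g}\|\leq r\}$. Summing over the $m$ points bounds the squared norm of its envelope by $CKr^2+C\leq CKr^2$. We conclude by monotone convergence.
\end{proof}

We use two standard facts. Call a bounded countable set $\mathcal A\subset\R^m$ \emph{planar} if it consists of vectors $(t_i(\ip\theta{x_i}))_{i\leq m}$ with $\theta\in\R^d$, $d\leq2$, for fixed $x_i$ and fixed continuous strictly monotone functions $t_i$. Such a set is a VC-subgraph class of dimension at most $2$. Let $F$ be any coordinatewise upper bound on its envelope. By~\cite[Theorem~2.6.7]{vdvw}, for $0<\delta\leq1$,
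\begin{equation}\label{eq:cover}
\mathcal A\text{ can be covered by }(C/\delta)^C\text{ balls of radius }\delta\|F\|.
\end{equation}
Suppose in addition that $\sup_{a\in\mathcal A}\|a\|\leq r$ and $\|F\|\leq Dr$, with $D\geq1$. Let $\eps$ be a vector of independent uniform signs. Dudley's entropy bound~\cite[Corollary~2.2.8]{vdvw} and the concentration of convex Lipschitz functions~\cite[Theorem~6.10]{blm} give, for $t>0$,
\begin{equation}\label{eq:dudley}
\P\Big(\sup_{a\in\mathcal A}|\ip\eps a|>Cr\sqrt{\log(eD)}+tr\Big)\leq e^{-t^2/8}.
\end{equation}

\begin{lemma}\label{lem:offset}
For every $f\in\H$,
\[
\E\sup_{g\in\H}\Big\{N\,P\Big(\phi_{f,g}-\frac18\phi_{f,g}^2\Big)-\sum_{i=1}^N\phi_{f,g}(Z_i)\Big\}\leq C\log K .
\]
\end{lemma}

\begin{proof}
Let $\tau_g=\phi_{f,g}-\phi_{f,g}^2/16$. This is an increasing function of $\phi_{f,g}$, and $|\tau_g|\leq2|\phi_{f,g}|$. The expression in braces equals
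\[
\sum_{i=1}^N\Big[P(\tau_g)-\tau_g(Z_i)-\frac1{16}\big(P(\phi_{f,g}^2)+\phi_{f,g}^2(Z_i)\big)\Big].
\]
We introduce an independent copy of the sample and swap the pairs at random. This bounds the expected supremum by $2\,\E\sup_g\{\ip\eps{\tau_g}-\|\phi_{f,g}\|^2/16\}$, where the vectors are evaluated at $Z_1,\dots,Z_N$.

Condition on the sample. For $j\geq0$, let $r_j=2^j\sqrt{\log K}$ and $W_j=\sup\{|\ip\eps{\tau_g}|:\|\phi_{f,g}\|\leq r_j\}$. Since $\phi_{f,g}=-\phi_{g,f}$, Lemma~\ref{lem:envelope} and~\eqref{eq:dudley} give $\E W_j^3\leq C(r_j\sqrt{\log K})^3$. The last supremum is at most $W_0+\sum_{j\geq1}(W_j-r_{j-1}^2/16)_+$. Using $(w-a)_+\leq w^3/a^2$, its expectation is at most $C\log K\sum_{j\geq0}2^{-j}$.
\end{proof}

\begin{lemma}\label{lem:shtarkov}
For every $g\in\H$ and all $x_1,\dots,x_N$ (in the unit ball if $d=2$),
\[
S_g:=\sum_{y\in\{-1,1\}^N}\ \sup_{f\in\H}\ \prod_{i=1}^N\frac{f(y_i|x_i)+g(y_i|x_i)}2\,e^{-\phi_{f,g}(x_i,y_i)^2/8}\leq K^C .
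\]
\end{lemma}

\begin{proof}
Let $H(f,f')=\|\chi_{f,f'}\|$, evaluated at the $2N$ points $(x_i,\pm1)$. This is a pseudometric. Let $\mathcal N\subset\H$ be a maximal set whose pairwise distances exceed $K^{-1/2}$. By Lemma~\ref{lem:envelope} and~\eqref{eq:cover},
\begin{equation}\label{eq:count}
\#\{f_0\in\mathcal N:H(f_0,g)\leq r\}\leq(CKr)^C\qquad\text{for }r\geq1 .
\end{equation}
The sets $\G(f_0)=\{f\in\H:H(f,f_0)\leq K^{-1/2}\}$, $f_0\in\mathcal N$, cover $\H$. Let $S(f_0)$ be defined like $S_g$, with the supremum restricted to $\G(f_0)$. We will show that
\begin{equation}\label{eq:cell}
S(f_0)\leq Ce^{-cH(f_0,g)^2}.
\end{equation}
Together with~\eqref{eq:count}, this gives $S_g\leq C\sum_{r\geq1}(CKr)^Ce^{-c(r-1)^2}\leq K^C$, since $K\geq2$.

Let $f_+$ and $f_-$ be the pointwise supremum and infimum of $\G(f_0)$, and let $\bar f=(f_++f_-)/2$. Since labels are binary, $\bar f$ is a conditional probability mass function. Draw independent labels $\tilde Y_i$ with laws $\frac12(\bar f+g)(\cdot|x_i)$. For $f\in\G(f_0)$, set
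\[
a_i(f)=\frac{f-\bar f}{\bar f+g}(\tilde Y_i|x_i),\qquad\xi_i=\frac{f_+-f_-}{2(\bar f+g)}(\tilde Y_i|x_i).
\]
Then $\E\,a_i(f)=0$ and $|a_i(f)|\leq\xi_i\leq1$. By Lemma~\ref{lem:envelope} with $r=K^{-1/2}$,
\begin{equation}\label{eq:xi}
\E\|\xi\|^2\leq\sum_{i,y}\frac{(f_+-f_-)^2}{4\bar f}(y|x_i)\leq\sum_{i,y}\big(\sqrt{f_+}-\sqrt{f_-}\big)^2(y|x_i)\leq C .
\end{equation}
At the point $(x_i,\tilde Y_i)$, we have $(f+g)/(\bar f+g)=1+a_i(f)\leq e^{a_i(f)}$, and
\[
|\phi_{f,g}-\phi_{\bar f,g}|=\frac{2g|f-\bar f|}{(f+g)(\bar f+g)}\leq2\xi_i .
\]
Hence $|\phi_{f,g}-\phi_{f_0,g}|\leq4\xi_i$, and so $\phi_{f,g}^2\geq\phi_{f_0,g}^2/2-16\xi_i^2$. Write $W=\sup_{f\in\G(f_0)}|\sum_ia_i(f)|$ and $Q=\sum_i\phi_{f_0,g}(x_i,\tilde Y_i)^2$. By H\"older's inequality,
\[
S(f_0)\leq\E\,e^{W+2\|\xi\|^2-Q/16}\leq\Big(\E e^{3W}\cdot\E e^{6\|\xi\|^2}\cdot\E e^{-3Q/16}\Big)^{1/3}.
\]
Independent variables $T_i\in[0,1]$ satisfy $\E e^{t\sum_iT_i}\leq\exp((e^t-1)\sum_i\E T_i)$ for every real $t$. By~\eqref{eq:xi}, the second factor is thus at most $C$.

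For the first factor, symmetrization gives $\E e^{3W}\leq\E\exp(6\sup_f|\ip\eps{a(f)}|)$. Given the labels, the vectors $a(f)$ form a planar set whose envelope is bounded by $\xi$. By~\eqref{eq:dudley} with $r=\|\xi\|$ and $D=1$, we get $\E e^{3W}\leq C\,\E e^{C\|\xi\|^2}\leq C$.

For the third factor, $\bar f\geq f_0/2$ implies
\[
\E Q\geq\frac14\sum_{i,y}\frac{(f_0-g)^2}{f_0+g}(y|x_i)\geq\frac14H(f_0,g)^2 .
\]
This factor is therefore at most $e^{-cH(f_0,g)^2}$, which proves~\eqref{eq:cell}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
\emph{First stage.} Using $Z_1,\dots,Z_N$, choose a finitely supported probability measure $\wh\pi$ on $\H$, with rational weights, such that
\begin{equation}\label{eq:lottery}
\sum_g\wh\pi(g)\sum_{i=1}^N\phi_{f,g}(Z_i)\leq1\qquad\text{for all }f\in\H .
\end{equation}
Such a measure exists. The payoff $\sum_i\phi_{f,g}(Z_i)$ is antisymmetric, so its restriction to any finite subset of $\H$ is a zero-sum game of value $0$. It is also a uniformly continuous function of the vectors $(f(Y_i|X_i))_i$ and $(g(Y_i|X_i))_i$, which lie in $[1/(4N),1]^N$. An optimal strategy on a sufficiently fine finite net, with weights rounded to rationals, therefore satisfies~\eqref{eq:lottery}. We take the first valid measure in a fixed enumeration, which makes $\wh\pi$ measurable.

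\emph{Second stage.} For $g\in\H$, let $q_g(y|x_1^N)$ be the term of index $y$ in $S_g$, divided by $S_g$. Let $\wh f_g$ be the estimator that Lemma~\ref{lem:batch} builds from $q_g$ and $Z_{N+1},\dots,Z_{2N-1}$. Our estimator is $\wh f=\sum_g\wh\pi(g)\wh f_g$.

Fix $f\in\H$. We have $2f/(f+g)=1+\phi_{f,g}$, and $\log(1+t)\leq t-t^2/4$ on $(-1,1]$. By Lemma~\ref{lem:shtarkov},
\[
\log\frac{\prod_if(y_i|x_i)}{q_g(y|x_1^N)}\leq C\log K+\sum_{i=1}^N\Big(\phi_{f,g}-\frac18\phi_{f,g}^2\Big)(x_i,y_i).
\]
Lemma~\ref{lem:batch} then gives, for each fixed $g$,
\[
N\big(\E[\risk(\wh f_g)]-\risk(f)\big)\leq C\log K+N\,P\Big(\phi_{f,g}-\frac18\phi_{f,g}^2\Big).
\]
We average over $\wh\pi$, which is independent of the estimators $\wh f_g$. By convexity of the risk, \eqref{eq:lottery} and Lemma~\ref{lem:offset},
\[
N\big(\E[\risk(\wh f)]-\risk(f)\big)\leq C\log K+1 .
\]
Finally, $N\geq n/2$, and $\log K\leq C\log(e+\log(nb))$ when $d=2$ and $b\geq1$.
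\end{proof}

\subsection{Proofs of the lower bounds and of Theorem~\ref{thm:minimax}}

The quantity $\mm(d,b)$ is nondecreasing in $d$ and $b$. When $P$ follows the model, the excess risk is the average over $X$ of the divergence $\kl$ between the true and the predicted probabilities.

\begin{lemma}\label{lem:star}
Let $M\geq1000$. Let $x_1,\dots,x_M$ belong to the unit ball of $\R^{d_0}$, and let $\theta_1,\dots,\theta_M\in\R^{d_0}$ have norm at most $b_0$. Suppose that $\eta_{ij}=\sigma(\ip{\theta_j}{x_i})$ satisfies $\eta_{jj}=p$, and $\eta_{ij}\leq p/M$ for $i\neq j$. Then, for every integer $m\geq1$ such that $mM\leq8pn$,
\[
\mm(md_0,\sqrt m\,b_0)\geq\frac{m\log M}{96\,n},
\]
and this holds with distributions from the model.
\end{lemma}

\begin{proof}
Place a copy of the points $x_i$ in each of $m$ orthogonal blocks of $\R^{md_0}$. Give each of these $mM$ points the mass $w=1/(8pn)$, and put the remaining mass at the origin. Labels follow the parameter $(\theta_{J_1},\dots,\theta_{J_m})$, where the $J_l$ are independent and uniform on $\{1,\dots,M\}$. It suffices to show that each block contributes at least $\log M/(96n)$ to the average excess risk.

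Consider the first block, and fix $J_2,\dots,J_m$. Let $P_j$ be the law of the sample when $J_1=j$. Let $Q$ be the law obtained by setting all labels in this block to $-1$; it does not depend on $j$. The restriction of $P_j$ to the event that the block contains no label $1$ has a density $\zeta_j\leq1$ with respect to $Q$, and
\[
\E_Q\,\zeta_j\geq1-nw\sum_i\eta_{ij}\geq1-2nwp=\frac34 .
\]
Let $q_i$ be the probability that the estimator gives to the label $1$ at $x_i$ in this block. The contribution of the block is $wD_j$, where $D_j=\sum_i\kl(\eta_{ij},q_i)$.

We claim that, for every sample, $D_j\geq p\log(M)/6$ for all but at most $M/10$ indices $j$. We use the inequalities
\[
\kl(s,t)\geq s\log(s/t)-s+t\geq t/2-s .
\]
If $\sum_iq_i\geq pM^{1/3}$, then $D_j\geq p(M^{1/3}/2-2)\geq p\log(M)/6$ for every $j$. Otherwise, at most $M^{2/3}\leq M/10$ indices satisfy $q_j\geq pM^{-1/3}$. For all other indices, $D_j\geq\kl(p,q_j)\geq p(\log(M)/3-1)\geq p\log(M)/6$. This proves the claim, and hence
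\[
\frac wM\sum_j\E_{P_j}D_j\geq\frac wM\sum_j\E_Q[\zeta_jD_j]\geq\frac{wp\log M}6\Big(\frac34-\frac1{10}\Big)\geq\frac{\log M}{96\,n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(i) We use Assouad's method. Let $m=\lfloor\min\{d,n,b\sqrt n\}\rfloor\geq1$ and $\delta=\sqrt{m/n}\leq1$. Let $X$ be uniform on the first $m$ vectors of the canonical basis, and let $\theta$ be uniform on $\{-\delta,\delta\}^m\times\{0\}^{d-m}$. Then $\|\theta\|=m/\sqrt n\leq b$.

Flipping one sign of $\theta$ gives two laws of the sample whose Kullback--Leibler divergence is $(n/m)\delta\tanh(\delta/2)\leq1/2$. Their total variation distance is thus at most $1/2$, and any guess of that sign is wrong with probability at least $1/4$. Moreover $\sigma(\delta)-1/2\geq\delta/5$. By Pinsker's inequality, a prediction on the wrong side of $1/2$ has divergence at least $2(\delta/5)^2$. The average excess risk is therefore at least $\delta^2/50=m/(50n)$.

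(ii) \emph{Case $d\geq3$.} Let $m=\lfloor d/3\rfloor$ and $M=\lfloor\min\{(b/\sqrt d)^{1/3},n/d\}\rfloor$. Then $(M+1)^6\geq\Gamma$, so $M\geq1000$ if $\Gamma$ is large enough. With $t_i=2\pi i/M$, set
\[
x_i=\frac{(\cos t_i,\sin t_i,1)}{\sqrt2},\qquad\theta_j=\frac{\sqrt2M^3}8(\cos t_j,\sin t_j,-1).
\]
We have $\ip{\theta_j}{x_i}=-M^3(1-\cos(t_i-t_j))/8$. This is $0$ if $i=j$, and at most $-M$ otherwise. Lemma~\ref{lem:star} applies with $p=1/2$ and $b_0=M^3/4$, because $e^{-M}\leq1/(2M)$ and $mM\leq n$. Since $\sqrt m\,b_0\leq b$, the claim follows.

\emph{Case $d=2$.} For $A,\Delta>0$ such that $A\Delta^2\geq2M$, set
\[
x_i=\frac{e^{-M\Delta}}{\sqrt2}\big(e^{i\Delta},e^{-i\Delta}\big),\qquad\theta_j=-\frac{Ae^{M\Delta}}{\sqrt2}\big(e^{-j\Delta},e^{j\Delta}\big).
\]
Then $\ip{\theta_j}{x_i}=-A\cosh((i-j)\Delta)$. Thus $p=\sigma(-A)\geq e^{-A}/2$, and $\eta_{ij}\leq e^{-A-M}\leq p/M$ for $i\neq j$. Lemma~\ref{lem:star} with $m=1$ gives $\mm(2,b)\geq\log M/(96n)$, provided that $M\geq1000$ and
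\[
Ae^{2M\Delta}\leq b,\qquad M\leq4e^{-A}n .
\]
If $15M^3\leq\min\{n,\log b\}$, these two conditions hold for $(A,\Delta)=(1,M)$. If $15M^3\leq\min\{b,\log n\}$, they hold for $(A,\Delta)=(2M^3,1/M)$. One of these two minima is at least $\Gamma/2$: the first when $b\geq n$, and the second when $b<n$. We may therefore take $M=\lfloor(\Gamma/30)^{1/3}\rfloor$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $r=b^{4/3}n^{-1/3}\geq b^2$ and $v=\E[YX]$. Since $-\log\sigma(u)=\log2-u/2+\log\cosh(u/2)$,
\begin{equation}\label{eq:taylor}
0\leq\risk(f_\theta)-\log2+\frac{\ip\theta v}2\leq\frac{\|\theta\|^2}8 .
\end{equation}
For the upper bound, let $\eta=(nb^2)^{1/3}\leq1$ and $\wh\theta=\frac\eta n\sum_iY_iX_i$. By~\eqref{eq:taylor}, the expected excess risk of $f_{\wh\theta}$ is at most
\[
\frac{b\|v\|}2-\frac{\eta\|v\|^2}2+\frac{\eta^2}8\Big(\|v\|^2+\frac1n\Big)\leq\frac{b^2}{6\eta}+\frac{\eta^2}{8n}\leq\frac r3 .
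\]
For the lower bound, let $X$ be a fixed unit vector and $\E Y=\pm t$, with a uniform random sign and $t=(b/n)^{1/3}/2\leq1/(2\sqrt n)$. By~\eqref{eq:taylor}, the best risk in the ball is at most $\log2-bt/2+b^2/8\leq\log2-r/8$. The posterior mean of a new label is $\wh t=t\tanh(\operatorname{artanh}(t)\sum_iY_i)$. The Bayes risk is the expected entropy of the corresponding law, which is at least $\log2-\E[\wh t^{\,2}]$. Since $\operatorname{artanh}t\leq1.1\,t$ on $[0,1/2]$,
\[
\E[\wh t^{\,2}]\leq1.21\,t^4(n+n^2t^2)\leq1.6\,nt^4=\frac r{10}.
\]
The average excess risk of any estimator is thus at least $r/8-r/10=r/40$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The case $b\leq n^{-1/2}$ is Proposition~\ref{prop:small}, so let $b\geq n^{-1/2}$. The lower bound follows from Proposition~\ref{prop:lower}: we use (i) when $\Gamma$ is below the threshold in (ii), and (ii) otherwise.

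For the upper bound, the constant prediction $1/2$ has excess risk at most $\log2$. This settles the case $n=1$, and also gives the bound $Cb/\sqrt n$ when $b>\sqrt n$. For $n\geq2$ and $b\leq\sqrt n$, that bound is in Corollary~\ref{cor}. It remains to prove the bound $Cd\log(e+\Gamma)/n$. For $d\geq3$, we take the better of~\eqref{eq:cor} and Proposition~\ref{prop:unbounded}. For $d=2$, we take the best of these two bounds and, if $1\leq b<\infty$, of Proposition~\ref{prop:low}. For $d=1$, Proposition~\ref{prop:low} suffices.
\end{proof}

\end{document}
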